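\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PQ}{\mathbb{P}\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\l}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Pencils and strata of quadratic differentials]{Pencils and the braid monodromy of strata of quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walker's theorem that, in certain strata of quadratic differentials, the braids traced by the zeroes form exactly the kernel of the Abel-Jacobi map. We use a dimension count and the monodromy of a single meromorphic function. The proof applies to every stratum with at least $g+6$ simple zeroes, whatever the orders of the other zeroes.
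\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Kontsevich and Zorich \cite{KZ} initiated the comparison of fundamental groups of strata of differentials with mapping class groups. For a family of strata of quadratic differentials, Walker \cite{W1} determined which braids the zeroes can trace along a loop in the stratum. In this paper we give a short proof of that theorem and remove three of its hypotheses.

To state the result, let $\T_g$ be Teichm\"uller space, $g\ge2$, and let $\l$ be a partition of $4g-4$. Write $\Q_\l$ for the stratum over $\T_g$ of quadratic differentials whose zeroes have the orders $\l$. Write $Sym_g^\l$ for the bundle over $\T_g$ of all divisors with multiplicities $\l$, and $Pic_g^{4g-4}$ for the bundle of Picard varieties of degree $4g-4$. A differential has a divisor and a divisor has a line bundle, so there are maps
\begin{equation}
\Q_\l \stackrel{i}{\to} Sym_g^\l \stackrel{AJ}{\to} Pic_g^{4g-4}.
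\end{equation}
Since $\T_g$ is contractible, $\pi_1(Sym_g^\l)$ is a braid group of a genus $g$ surface $M$, and we obtain
\begin{equation}
\pi_1(\Q_\l) \stackrel{i_*}{\to} \pi_1(Sym_g^\l) \stackrel{AJ_*}{\to} \pi_1(Pic_g^{4g-4})=H_1(M,\Z).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\l=(1^a,k_1,\dots,k_n)$, with $n\ge0$, all $k_i\ge2$, and $a>g+5$. Then $\Q_\l$ is non-empty and connected, and $\im(i_*)=\ker(AJ_*)$ at every base point.
\end{theorem}

Walker's theorem \cite[Theorem 1.2]{W1} is the case in which, in addition, all $k_i$ are even, two of them are equal, and $a>\max k_i$. Its proof first finds generators for $\ker(AJ_*)$, using graph embeddings and a theorem of Copeland \cite{C}. It then realizes each kind of generator by surgeries on hyperelliptic differentials. Connectedness is taken from \cite{W2}.

We need none of these steps. For a general surface and a general position of the higher order zeroes, a dimension count provides a pencil of differentials in which the simple zeroes collide, with each other or with a higher order zero, only one pair at a time. The braids traced in this pencil form a \emph{normal} subgroup of the braid group of the simple zeroes, because the pencil can be carried along any braid. So one collision of each kind accounts for all collisions of that kind. The same dimension count shows that the stratum is connected and that the higher order zeroes can trace any braid.

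The closest earlier arguments concern linear systems. Dolgachev and Libgober \cite{DL} proposed that the fundamental group of the space of reduced divisors in a linear system on a curve is the kernel of the Abel-Jacobi map, and Shimada \cite{Sh1,Sh2} proved this for suitable systems of large degree. Salter \cite{Sa} used Shimada's methods, including the irreducibility of Severi varieties, to compute the fundamental groups of strata of abelian differentials of low codimension. As in \cite{Sa}, we fix the higher order zeroes and regard the simple ones as a member of a linear system. Capturing a fundamental group on a rational curve goes back to Zariski, and arguments that move the curve in a family are also well known; see Koll\'ar \cite{K} and, for a related lemma on fibers, Nori \cite{N}. Proposition \ref{prp:pencil} is an elementary argument of this type, and we prove it directly.

The paper is organized as follows. Section \ref{sec:pre} states the standard results we quote. Section \ref{sec:ker} gives the easy inclusion in Theorem \ref{thm:main} and, as an aside, a short proof of Walker's description of generators for the kernel. Section \ref{sec:dim} contains the dimension count and constructs the pencil. Sections \ref{sec:simple} and \ref{sec:higher} treat the simple and the higher order zeroes, and Section \ref{sec:sum} completes the proof.

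\section{Preliminary Definitions}\label{sec:pre}

All dimensions are complex. For a compact Riemann surface $M$ we write $K$ for a canonical divisor, $\sim$ for linear equivalence, and $M^{(b)}$ for the manifold of effective divisors of degree $b$. We use the same letter for a divisor and its line bundle.

A \textit{meridian} of a hypersurface in a complex manifold is the boundary of a small disk crossing it transversally at a smooth point, joined to the base point by any path in the complement. The following standard lemma comes from putting paths and disks in general position.

\begin{lemma}\label{lem:gp}
Let $A$ be a proper closed analytic subset of a connected complex manifold $X$. Then $X\setminus A$ is connected and $\pi_1(X\setminus A)\to\pi_1(X)$ is onto. If $A$ is a hypersurface, the kernel is normally generated by any set of meridians containing one for each irreducible component of $A$.
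\end{lemma}

We quote three further results. The first is that forgetting some of the points of a configuration on a surface defines a fiber bundle \cite{FN}. The second is classical; see \cite{M}.

\begin{theorem}\label{thm:sym}
For $b\ge2$ the Abel-Jacobi map $M^{(b)}\to Pic^b(M)$ induces an isomorphism $\pi_1(M^{(b)})\cong H_1(M,\Z)$. It sends a loop of divisors to the sum of the paths of its points.
\end{theorem}

The third is the usual dimension formula for strata of meromorphic abelian differentials; see \cite{P} and \cite[Section 0.1]{FP}.

\begin{theorem}\label{thm:dim}
Let $m_1,\dots,m_\ell$ be integers, possibly zero or negative, with sum $2g-2$. The space of tuples $(M,z_1,\dots,z_\ell)$, with $M\in\T_g$, the $z_r\in M$ distinct, and $\sum m_rz_r\sim K$, has dimension at most $2g-2+\ell$.
\end{theorem}

\section{The kernel of the Abel-Jacobi map}\label{sec:ker}

\begin{prop}\label{prp:triv}
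For every $\l$ we have $\im(i_*)\subset\ker(AJ_*)$.
\end{prop}

\begin{proof}
The map $AJ\circ i$ sends $(M,q)$ to $(M,2K)$, so it factors through the contractible space $\T_g$.
\end{proof}

The rest of this section is not used for Theorem \ref{thm:main}. It recovers the other principal result of Walker's paper, \cite[Theorem 1.1]{W1}, without the lower bound on the number of zeroes assumed there. For related statements see \cite{C} and \cite[Theorem 2.6]{Q}.

Write $\l=(w_1^{b_1},\dots,w_m^{b_m})$ with the $w_i$ distinct, and choose one point $z_i$ of weight $w_i$ in the base configuration. Let $\rho_{ir}$, $1\le r\le2g$, be a braid that moves $z_i$ around the $r$th standard generator of $\pi_1(M)$ and fixes the other points. A \textit{transposition} is a half twist along an arc joining two points of equal weight. A \textit{square transposition} is a full twist along an arc joining two points of unequal weight.

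\begin{prop}
For every $\l$ the group $\ker(AJ_*)$ is generated by:
\begin{enumerate}
\item the transpositions and square transpositions;
\item the commutator subgroups of $\langle\rho_{i1},\dots,\rho_{i,2g}\rangle$, for those $i$ with $b_i=1$;
\item the products $\rho_{1r}^{c_1}\cdots\rho_{mr}^{c_m}$ with $\sum c_iw_i=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The fiber of $Sym_g^\l$ over $M$ is the complement in $X=\prod M^{(b_i)}$ of the hypersurface where two points collide. By Lemma \ref{lem:gp} and Theorem \ref{thm:sym}, $AJ_*$ factors as
$$\pi_1(Sym_g^\l)\twoheadrightarrow\pi_1(X)\twoheadrightarrow H_1(M,\Z)^m\to H_1(M,\Z),$$
where the last map is $(\gamma_i)\mapsto\sum w_i\gamma_i$. The elements (1) are the meridians and their inverses. They form a set closed under conjugation, so they generate the kernel of the first map. The $i$th factor of $\pi_1(X)$ is $\pi_1(M)$ if $b_i=1$ and $H_1(M,\Z)$ otherwise, so the images of (2) generate the kernel of the second map. The images of (3) generate the kernel of the third.
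\end{proof}

\section{A dimension count}\label{sec:dim}

From now on $\l=(1^a,k_1,\dots,k_n)$ is as in Theorem \ref{thm:main}, so $a\ge g+6$. Put $\mu=(k_1,\dots,k_n)$. Let $Sym_g^\mu$ be the space of pairs $(M,P)$, where $M\in\T_g$ and $P=\sum k_ip_i$ with the $p_i\in M$ distinct. It is a connected complex manifold of dimension $3g-3+n$. To each pair we attach the line bundle
$$L=2K-P,\qquad \deg L=a.$$
For $D\in M^{(a)}$ define the \textit{defect}
$$\delta(D)=a-\#(\supp D\setminus\supp P).$$
Thus $\delta(D)=0$ means that $D$ is reduced and disjoint from $P$. The points of $Sym_g^\l$ are the triples $(M,P,D)$ with $\delta(D)=0$, and forgetting $D$ gives a fiber bundle
\begin{equation}\label{eq:fib}
Y\to Sym_g^\l\stackrel{pr}{\to}Sym_g^\mu,\qquad Y=\{D\in M^{(a)}\mid\delta(D)=0\}.
\end{equation}
The image of $i$ is
$$\PQ_\l=\{(M,P,D)\in Sym_g^\l\mid D\in|L|\}.$$
(A differential with a simple zero is never the square of an abelian differential.) Since $\Q_\l\to\PQ_\l$ is a $\C^*$-bundle, we may replace $\Q_\l$ by $\PQ_\l$ in Theorem \ref{thm:main}.

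For $j,s\ge0$ let $W_{j,s}$ be the space of tuples $(M,P,F,E)$ such that $(M,P)\in Sym_g^\mu$, the divisors $F$ and $E$ are effective, $F$ has degree $j$ and at most $s$ distinct points, and
$$P+F-E\sim K.$$
By Serre duality $h^1(L-F)=h^0(P+F-K)$. So for given $(M,P,F)$ the possible $E$ form a projective space of dimension $h^1(L-F)-1$.

\begin{lemma}\label{lem:count}
We have $\dim W_{j,s}\le 4g-4-a+n+j+s$. Consequently there is a pair $(M,P)$ such that
\begin{equation}\label{eq:van}
h^1(L-F)=0\quad\text{for every effective $F$ with }\deg F+\#\supp F\le6.
\end{equation}
\end{lemma}

\begin{proof}
Since $\deg P=4g-4-a$, we have $\deg E=2g-2-a+j$. Hence $P$, $F$ and $E$ together are supported on
$$\ell\le n+s+(2g-2-a+j)$$
points. Divide $W_{j,s}$ into finitely many pieces according to $\ell$ and the multiplicities of the three divisors at these points. Once the points are ordered, each piece becomes one of the spaces of Theorem \ref{thm:dim}, so its dimension is at most $2g-2+\ell$. This is the first claim.

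If $j+s\le6$, then $a\ge g+6$ gives $\dim W_{j,s}\le3g-4+n<\dim Sym_g^\mu$. So the images of these finitely many spaces do not cover $Sym_g^\mu$, and any pair outside them satisfies (\ref{eq:van}).
\end{proof}

Let $f:M\to\P^1$ be a meromorphic function of degree $a$, and write $f^*(t)\in M^{(a)}$ for its fiber over $t$. If the polar divisor $f^*(\infty)$ lies in $Y$, define an effective divisor on $\C$ by
$$c(f)=\sum_{t\in\C}\delta(f^*(t))\,[t].$$
This is the branch divisor of $f$ plus $\sum_i[f(p_i)]$. By the Riemann-Hurwitz formula its degree is $N=2a+2g-2+n$, independent of $f$.

\begin{definition}
A function $f$ of degree $a$ is \emph{generic} for $(M,P)$ if $f^*(\infty)\in Y$ and $c(f)$ consists of $N$ distinct points, that is, if the polar divisor has defect $0$ and every fiber has defect at most $1$.
\end{definition}

\begin{lemma}\label{lem:exist}
If $(M,P)$ satisfies (\ref{eq:van}), there is a generic function whose fibers belong to $|L|$.
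\end{lemma}

\begin{proof}
By Riemann-Roch, $\dim|L|=a-g$, and for each $F$ in (\ref{eq:van}) the members of $|L|$ containing $F$ form a linear subspace of codimension $\deg F$. A divisor of positive defect contains a divisor of the form
$$2x\quad\text{or}\quad p_i.$$
A divisor of defect at least $2$ contains one of the form
$$3x,\qquad 2x+2y,\qquad 2x+p_i,\qquad\text{or}\qquad p_i+p_j\quad(i=j\text{ allowed}).$$
Here $x,y\in M$ are arbitrary, and (\ref{eq:van}) applies to all these divisors $F$. Those in the first list depend on $\deg F-1$ parameters, and those in the second on $\deg F-2$ parameters. So the members of $|L|$ of positive defect have codimension at least $1$, and those of defect at least $2$ form a closed subset $\Sigma$ of codimension at least $2$.

Choose $D\in|L|$ with $\delta(D)=0$. The lines joining $D$ to points of $\Sigma$ sweep out a proper subvariety of $|L|$. For each $x\in\supp D$, the members containing $x$ form a hyperplane. Choose $D'\in|L|$ outside this subvariety and these hyperplanes, and let $f$ have divisor $D'-D$. Then $f$ has degree $a$ and polar divisor $D$. Its fibers are the points of the line through $D$ and $D'$, which misses $\Sigma$.
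\end{proof}

\section{Moving the simple zeroes}\label{sec:simple}

In this section $(M,P)$ is fixed. If $f$ is generic, then $t\mapsto f^*(t)$ maps the punctured sphere $S_f=\P^1\setminus\supp c(f)$ into $Y$. We show that this sphere carries every braid we need.

\begin{prop}\label{prp:pencil}
Let $f$ be generic, with polar divisor $D$, and suppose $h^1(D)=0$. Then the image $H$ of $\pi_1(S_f,\infty)\to\pi_1(Y,D)$ contains the kernel of $\pi_1(Y,D)\to\pi_1(M^{(a)},D)$.
\end{prop}

\begin{proof}
We first show that $H$ is normal. Consider the spaces
$$V_2\subset V_1\subset V\to Y_0\subset Y$$
defined as follows.
\begin{itemize}
\item $Y_0$ is the set of $D'\in Y$ with $h^1(D')=0$.
\item $V$ is the vector bundle over $Y_0$ with fiber $H^0(M,\O(D'))$, of constant rank $a-g+1$. Its points are the pairs $(D',u)$ with $u$ a function having at most simple poles on $D'$ and no others.
\item $V_1$ is the set of $(D',u)$ such that $u$ has a pole at every point of $D'$.
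\item $V_2$ is the set of $(D',u)\in V_1$ such that $u$ is generic.
\end{itemize}
On $V_1$ the zeroes of $du$ vary holomorphically, as do the values of $u$ at these zeroes and at the $p_i$. So $c$ is a holomorphic map from $V_1$ to the $N$th symmetric product of $\C$, and $V_1\setminus V_2$ is the preimage of the discriminant. Thus each of the three inclusions above is obtained by removing a closed analytic subset. All the spaces are non-empty, because $(D,f)\in V_2$. By Lemma \ref{lem:gp}, the projection $V_2\to Y$ is onto on fundamental groups.

Now let
$$Z=\{(D',u,t)\mid(D',u)\in V_2,\ t\in S_u\}.$$
The $N$ punctures of $S_u$ stay distinct and move continuously, so $Z\to V_2$ is a fiber bundle. Its fiber over $(D,f)$ is $S_f$, so the image of $\pi_1(S_f)$ is normal in $\pi_1(Z)$. Define
$$\varphi:Z\to Y,\qquad\varphi(D',u,t)=u^*(t).$$
On the section $t=\infty$ this is the projection $V_2\to Y$. Hence $\varphi_*$ is onto. A surjection takes normal subgroups to normal subgroups, so $H$ is normal in $\pi_1(Y,D)$.

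The complement of $Y$ in $M^{(a)}$ is the union of the irreducible hypersurfaces
$$\Delta=\{2x+G\mid x\in M,\ G\in M^{(a-2)}\},\qquad\Delta_i=p_i+M^{(a-1)}\quad(1\le i\le n).$$
By Lemma \ref{lem:gp} it remains to find in $H$ one meridian of each.

By Riemann-Hurwitz $f$ has a critical value $t_0$. The fiber $f^*(t_0)$ has defect $1$, so it has one double point, is otherwise reduced, and misses $P$. Near the double point $f=t_0+z^2$ in a local coordinate $z$, and the two nearby points of $f^*(t)$ are the roots of $z^2-(t-t_0)$. The discriminant $4(t-t_0)$ of this polynomial vanishes simply at $t_0$. Hence a small loop around $t_0$ maps to a meridian of $\Delta$.

The fiber over $f(p_i)$ also has defect $1$, so it is reduced and meets $P$ only at $p_i$. In particular $f$ is a local coordinate at $p_i$, and a small loop around $f(p_i)$ maps to a meridian of $\Delta_i$.
\end{proof}

\section{Moving the higher order zeroes}\label{sec:higher}

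\begin{prop}\label{prp:onto}
The space $\PQ_\l$ is non-empty and path connected, and the map $pr_*:\pi_1(\PQ_\l)\to\pi_1(Sym_g^\mu)$ is onto.
\end{prop}

\begin{proof}
Let $U\subset Sym_g^\mu$ be the set where $h^1(L)=0$. Its complement is a closed analytic subset, and over $U$ the systems $|L|$ form a $\P^{a-g}$-bundle. Let $\Q'$ be the part of $\PQ_\l$ over $U$. It is obtained from this bundle by removing the closed analytic subset where $\delta>0$, and it is non-empty by Lemmas \ref{lem:count} and \ref{lem:exist}. By Lemma \ref{lem:gp}, $\Q'$ is connected and $\pi_1(\Q')\to\pi_1(Sym_g^\mu)$ is onto.

It remains to show that $\Q'$ is dense in $\PQ_\l$, since a connected analytic space is path connected. For $h\ge1$ let $R_h\subset Sym_g^\mu$ be the locus where $h^1(L)=h$. Over $R_h$ the fibers of $W_{0,0}$ have dimension $h-1$, so Lemma \ref{lem:count} gives
$$\dim R_h\le4g-4-a+n-(h-1).$$
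Over $R_h$ we also have $\dim|L|=a-g+h$. Adding these, we find that $\PQ_\l\setminus\Q'$ has dimension at most $3g-3+n$.

On the other hand, $\PQ_\l$ is locally defined in the manifold $Sym_g^\l$ by the $g$ equations $AJ=2K$. So at each of its points it has dimension at least $(3g-3+n+a)-g$, which exceeds $3g-3+n$. Hence $\Q'$ is dense.
\end{proof}

\section{Conclusion}\label{sec:sum}

We now combine the two kinds of motion.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prp:onto}, $\Q_\l$ is non-empty and path connected, so we may use any base point. Take $(M,P)$ from Lemma \ref{lem:count} and $f$ from Lemma \ref{lem:exist}, and use the point $(M,P,D)\in\PQ_\l$ with $D=f^*(\infty)$. Note that $h^1(D)=h^1(L)=0$.

One inclusion is Proposition \ref{prp:triv}. For the other, let $\beta\in\ker(AJ_*)$. By Proposition \ref{prp:onto} there is $\gamma\in\im(i_*)$ with $pr_*\gamma=pr_*\beta$. By the exact sequence of the bundle (\ref{eq:fib}), $\gamma^{-1}\beta$ is represented by a loop $\alpha$ in $Y$. Both $\beta$ and $\gamma$ are killed by $AJ_*$, so $\alpha$ is too.

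On $Y$ the map $AJ$ is the Abel-Jacobi map of $M^{(a)}$ followed by translation by $P$. Theorem \ref{thm:sym} therefore shows that $\alpha$ is trivial in $\pi_1(M^{(a)})$. By Proposition \ref{prp:pencil}, $\alpha$ is homotopic in $Y$ to a loop of fibers of $f$. These fibers belong to $|L|$, so this loop lies in $\PQ_\l$. Thus $\gamma^{-1}\beta\in\im(i_*)$, and hence $\beta\in\im(i_*)$.
\end{proof}

The theorem exhibits $\ker(AJ_*)$ as a quotient of $\pi_1(\Q_\l)$. Like \cite{W1}, our argument does not determine the kernel of $i_*$, since a pencil supplies loops but no relations among them. Injectivity results in neighboring settings are proved by Salter \cite{Sa} for projectivized strata of abelian differentials, and by Qiu \cite{Q} for quadratic differentials with simple zeroes and poles of higher order.

\end{document}
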